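\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A second derivative test for the Calabi--Markus phenomenon]{A second derivative test for\\ the Calabi--Markus phenomenon in\\ inhomogeneous Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Mukuno's theorem that a group acting isometrically and properly discontinuously on $(\R\times F,\,-dt^{2}+g_{t})$ is finite when $F$ is closed and $g_{t}$ expands exponentially at both ends. The proof uses only the geodesic equation and the second derivative test, and it requires no rate of expansion.
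\end{abstract}
\maketitle

\section{Introduction.}
An action of a group $\Gamma$ on a manifold $M$ is \emph{properly discontinuous} if the set $\{\phi\in\Gamma \mid \phi(K)\cap K\neq\emptyset\}$ is finite for every compact $K\subset M$. The study of Clifford--Klein forms leads to the following question.
\begin{problem}
Which pseudo-Riemannian manifolds have an infinite group of isometries acting properly discontinuously?
\end{problem}
Every Riemannian symmetric space of noncompact type has one, by Borel~\cite{Bo}. The de Sitter space $O(n+1,1)/O(n,1)$ does not.
\begin{theorem}[Calabi--Markus~\cite{CM}]\label{tm:CM}
A subgroup of $O(n+1,1)$ that acts properly discontinuously on $O(n+1,1)/O(n,1)$ is finite.
\end{theorem}
Accordingly, the \emph{Calabi--Markus phenomenon} is said to occur in $M$ when every group acting on $M$ isometrically, effectively, and properly discontinuously is finite. Wolf~\cite{Wo}, Kulkarni~\cite{Ku}, and Kobayashi~\cite{Ko1} found further homogeneous spaces with this property, and Kobayashi~\cite{Ko2} asked what remains true in variable curvature. In response, Mukuno~\cite{Mu1} considered the following manifolds.

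Fix a connected closed manifold $F$ of dimension $n\geq1$, with Riemannian metrics $g_{t}$ depending smoothly on $t\in\R$, and put
\[
M^{1,n}=(\R\times F,\ -dt^{2}+g_{t}).
\]
We call the hypersurfaces $\{t\}\times F$ \emph{slices}, and write $\partial_{|t|}=(t/|t|)\,\partial_{t}$ for $t\neq0$. The main theorem of~\cite{Mu1} states that the Calabi--Markus phenomenon occurs in $M^{1,n}$ if, for some $t_{0},c>0$,
\begin{enumerate}
\item[$(\mathrm{H})_{t_{0},c}$] $\partial_{|t|}g_{t}(X,X)\geq 2c\,g_{t}(X,X)$ for all $X\in TF$ and $|t|\geq t_{0}$.
\end{enumerate}
The case $F=S^{n}$, $g_{t}=(\cosh t)^{2}g_{S^{n}}$ is Theorem~\ref{tm:CM}. We shall need only a weaker condition, again with $t_{0}>0$:
\begin{enumerate}
\item[$(\mathrm{E})_{t_{0}}$] $\partial_{|t|}g_{t}(X,X)>0$ for all non-zero $X\in TF$ and $|t|\geq t_{0}$.
\end{enumerate}
Since $(\mathrm{H})_{t_{0},c}$ implies $(\mathrm{E})_{t_{0}}$, the following statement contains Mukuno's theorem.
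\begin{theorem}\label{tm:main}
Assume $(\mathrm{E})_{t_{0}}$, and let $K=[-t_{0},t_{0}]\times F$. Then $\phi(K)\cap K\neq\emptyset$ for every isometry $\phi$ of $M^{1,n}$. Consequently, every group acting isometrically and properly discontinuously on $M^{1,n}$ is finite.
\end{theorem}

The proof in~\cite{Mu1} bounds the lengths of spacelike geodesics in the ends by Riccati comparison, and then bounds the lengths of their projections to the slices. It next covers a slice by small balls and uses the causal structure to contradict the growth of the diameters of the slices. Our proof needs none of these steps. We take a point of $\phi(K)$ at which $|t|$ is least, and apply the second derivative test along one geodesic through it. We know of no other proof of Mukuno's theorem. The sequels~\cite{Mu2,Mu3} concern fundamental groups under curvature bounds.

The closest earlier argument is in \cite[Section~4]{Mu1}. There Mukuno treats a special case having a closed totally geodesic slice, by integrating the Laplacian of $t$ over an isometric image of that slice. Our observation is that the slab $K$ can take the place of a totally geodesic slice, because through each of its points there passes a short geodesic contained in $K$. Formula~\eqref{eq:geod} below is standard and also appears in~\cite{Mu1}. The use of second derivatives at an extremal point is classical: compare the intersection theorem of Frankel~\cite{Fr} and the uniqueness theorem of Brill--Flaherty~\cite{BF} for slices of constant mean curvature. Gibbons--Ishibashi~\cite{GI} and Dotti~\cite{Do} use convexity in a similar way to exclude closed geodesics or trapped submanifolds from regions of a spacetime.

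As a supplement, which is not needed for Theorem~\ref{tm:main}, we show that it is enough for the volume element to expand.
\begin{proposition}\label{pr:trace}
Theorem~\ref{tm:main} remains true if $(\mathrm{E})_{t_{0}}$ is replaced by the condition that $\tr_{g_{t}}(\partial_{|t|}g_{t})>0$ everywhere on $F$ for all $|t|\geq t_{0}$.
\end{proposition}

Section~\ref{sec:geod} contains a lemma on geodesics, from which Theorem~\ref{tm:main} is deduced in Section~\ref{sec:main}. Proposition~\ref{pr:trace} is proved in Section~\ref{sec:trace}. None of the cited results is used in the proofs.

\section{Geodesics Tangent to a Slice of $M^{1,n}$.}\label{sec:geod}
In this section and the next, we assume $(\mathrm{E})_{t_{0}}$. Define $\rho:M^{1,n}\to\R$ by $\rho(t,x)=|t|$, so that $K=\{\rho\leq t_{0}\}$. The function $\rho$ is continuous, and it is smooth where it is positive.

\begin{lemma}\label{le:max}
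Let $\gamma:(-\epsilon,\epsilon)\to M^{1,n}$ be a geodesic with $\dot\gamma(0)\neq0$ and $\rho(\gamma(0))\geq t_{0}$. If $(\rho\circ\gamma)'(0)=0$, then $(\rho\circ\gamma)''(0)<0$.
\end{lemma}
\begin{proof}
Write $\gamma=(\gamma^{0},\gamma_{F})$. Take $x^{0}=t$ together with local coordinates $x^{1},\dots,x^{n}$ on $F$. The Christoffel symbols with upper index $0$ are $\Gamma^{0}_{00}=\Gamma^{0}_{0i}=0$ and $\Gamma^{0}_{ij}=\frac12\partial_{t}(g_{t})_{ij}$, where $1\leq i,j\leq n$. The geodesic equation therefore gives $\ddot\gamma^{0}=-\frac12\partial_{t}g_{t}(\dot\gamma_{F},\dot\gamma_{F})$, evaluated at $t=\gamma^{0}$. Multiplying by the sign of $\gamma^{0}$, we get
\begin{equation}\label{eq:geod}
(\rho\circ\gamma)''=-\tfrac12\,\partial_{|t|}g_{t}(\dot\gamma_{F},\dot\gamma_{F})
\qquad\text{wherever }\gamma^{0}\neq0 .
\end{equation}
By hypothesis $\dot\gamma^{0}(0)=0$, so $\dot\gamma_{F}(0)\neq0$. Hence the right-hand side is negative at $0$, by $(\mathrm{E})_{t_{0}}$.
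\end{proof}

\section{Proof of The Main Theorem.}\label{sec:main}
We apply Lemma~\ref{le:max} twice, first to a geodesic and then to its image.

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Let $\phi$ be an isometry, and let $p$ be a point at which $\rho\circ\phi$ attains its minimum on the compact set $K$. We claim that $\phi(p)\in K$.

Since $n\geq1$, there is a geodesic $\gamma$ with $\gamma(0)=p$ whose initial velocity is non-zero and tangent to the slice through $p$. Then $\gamma(u)\in K$ for all $u$ near $0$. Indeed, if $\rho(p)<t_{0}$ this holds by continuity, and if $\rho(p)=t_{0}$ it holds because $\rho\circ\gamma$ has a local maximum at $0$, by Lemma~\ref{le:max}.

By the choice of $p$, the function $\rho\circ\phi\circ\gamma$ therefore has a local minimum at $0$. Suppose that $\rho(\phi(p))>t_{0}$. Then this function is smooth near $0$, and
\[
(\rho\circ\phi\circ\gamma)'(0)=0,\qquad(\rho\circ\phi\circ\gamma)''(0)\geq0 .
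\]
As $\phi\circ\gamma$ is a geodesic with non-zero velocity, this contradicts Lemma~\ref{le:max}. Hence $\phi(p)\in\phi(K)\cap K$.

Finally, let $\Gamma$ act isometrically and properly discontinuously. By what we have shown, the finite set $\{\phi\in\Gamma\mid\phi(K)\cap K\neq\emptyset\}$ is all of $\Gamma$.
\end{proof}

\begin{remark}
We used only that the diffeomorphism $\phi$ carries geodesics to geodesics. The theorem thus holds for affine transformations of the Levi-Civita connection as well.
\end{remark}

\begin{remark}
Let $g$ be a Riemannian metric on $F$. The family $g_{t}=(2-e^{-t^{2}})g$ satisfies $(\mathrm{E})_{t_{0}}$, although its slices have bounded diameter. On the other hand, the strict inequality in $(\mathrm{E})_{t_{0}}$ cannot be replaced by a weak one: for $g_{t}=g$, the integer translations in $t$ act isometrically and properly discontinuously.
\end{remark}

\section{Proof of Proposition~\ref{pr:trace}.}\label{sec:trace}
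In this section, we use the same point $p$ but sum over all directions tangent to the slice.

Formula~\eqref{eq:geod} does not depend on $(\mathrm{E})_{t_{0}}$. It shows that, for an orthonormal basis $e_{1},\dots,e_{n}$ of $\ker d\rho$ at any point where $\rho\geq t_{0}$,
\begin{equation}\label{eq:trace}
\sum_{i=1}^{n}(\Hess\rho)(e_{i},e_{i})=-\tfrac12\tr_{g_{t}}(\partial_{|t|}g_{t})<0 .
\end{equation}

Suppose that $\phi(K)\cap K=\emptyset$ for an isometry $\phi$. Then $\sigma=\rho\circ\phi$ is smooth and greater than $t_{0}$ near $K$. Its gradient, like that of $\rho$, is a unit timelike vector field. Let $p$ minimize $\sigma$ on $K$. Since $d\sigma_{p}\neq0$, we have $p\in\partial K$, and minimality gives $d\sigma_{p}=-\lambda\,d\rho_{p}$ with $\lambda>0$. Both gradients are unit vectors, so $\lambda=1$.

Thus $p$ is a critical point of $\rho+\sigma$. It also minimizes $\rho+\sigma$ on $\partial K$, where $\rho$ is constant. At a critical point the Hessian may be computed along arbitrary curves, so $\Hess(\rho+\sigma)$ is positive semidefinite on $T_{p}\partial K=\ker d\rho_{p}=\ker d\sigma_{p}$. Let $e_{1},\dots,e_{n}$ be an orthonormal basis of this space. Then $d\phi(e_{1}),\dots,d\phi(e_{n})$ is an orthonormal basis of $\ker d\rho_{\phi(p)}$. Since $\Hess\sigma=\phi^{*}\Hess\rho$, we obtain
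\[
0\leq\sum_{i=1}^{n}(\Hess\rho)_{p}(e_{i},e_{i})+\sum_{i=1}^{n}(\Hess\rho)_{\phi(p)}\bigl(d\phi(e_{i}),d\phi(e_{i})\bigr).
\]
Both sums are negative by~\eqref{eq:trace}, which is impossible. Hence $\phi(K)$ meets $K$, and finiteness follows as in Section~\ref{sec:main}. \hfill$\square$

\end{document}
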